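\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RL}{\mathbb R}
\newcommand{\IND}{\mathbb I}
\newcommand{\ee}{\mathbf e}
\newcommand{\Cpo}{\mathrm{CPo}(\lambda,Q)}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\CN}{\mathrm{CN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Compound Poisson Approximation\\ via the Overlap Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be a sum of independent nonnegative integer-valued random variables with arbitrary distributions. Nonasymptotic bounds are obtained for the distance between the law of $S_n$ and the accompanying compound Poisson law, in terms of a matrix that records how the distributions of the summands overlap. A spectral bound on the relative entropy, with the best possible leading constant, strengthens the bound of Barbour, Johnson, Kontoyiannis and Madiman and removes their assumption of a common jump distribution. The relative entropy and the total variation distance between the vector of jump counts and its Poisson counterpart are then determined up to absolute constants, with no restriction on the parameters or on the dimension. For total variation this solves a problem pointed out by Roos. It follows that, among all compound Poisson bounds that do not use the numerical values of the jumps, those given here are of optimal order for every choice of summands.
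\end{abstract}

\section{Introduction and main results}

Let $S_n=\sum_{i=1}^nY_i$ be a sum of independent random variables with values in $\{0,1,2,\ldots\}$, and let $P_{S_n}$ be its distribution. Write $Y_i=B_iX_i$, where $B_i\sim\mathrm{Bern}(p_i)$ with $p_i\in(0,1]$, and the jump $X_i$ is independent of $B_i$ and has distribution $Q_i$ on $\NN=\{1,2,\ldots\}$. Put
\[
\lambda=\sum_{i=1}^np_i,\qquad Q=\sum_{i=1}^n\frac{p_i}{\lambda}Q_i,\qquad \theta=\frac1\lambda\sum_{i=1}^np_i^2 .
\]
This paper concerns the approximation of $P_{S_n}$ by $\Cpo$, the law of the sum of a Poisson($\lambda$) number of independent draws from $Q$. The error is measured by the relative entropy $D(P\|P')=\sum P\log(P/P')$, the divergence $\chi^2(P\|P')=\sum(P-P')^2/P'$, or the total variation distance $\dtv(P,P')=\frac12\sum|P-P'|$. We begin with what is known. [Throughout, $a\asymp b$ means that $a/b$ lies between two positive absolute constants.]

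\subsection{Poisson approximation}

When all jumps equal 1, the order of the error is completely understood. Barbour and Hall \cite{BH} showed that $\dtv\asymp\min\{1,\lambda^{-1}\}\sum p_i^2$. For relative entropy, the upper bound $\lambda^{-1}\sum p_i^3/(1-p_i)$ was derived in \cite{KHJ} from the subadditivity of a scaled Fisher information, and the lower bound $\theta^2/4$ is due to Harremo\"es, Johnson and Kontoyiannis \cite{HJK}. Zacharovas and Hwang \cite{ZH} proved that
\begin{equation}\label{eq:ZH}
D\le\chi^2\le 2(\sqrt e-1)^2\,\frac{\theta^2}{(1-\theta)^3},
\end{equation}
and Bobkov, Chistyakov and G\"otze \cite{BCG} found the order over the whole range of the parameters:
\begin{equation}\label{eq:BCG}
D\asymp\theta^2\Big(1+\log\frac{\max\{1,\lambda\}}{\max\{1,\lambda(1-\theta)\}}\Big).
\end{equation}

\subsection{Compound Poisson approximation}

If the $Q_i$ are identical, these upper bounds carry over by data processing. In this way Barbour, Johnson, Kontoyiannis and Madiman \cite[Theorem 1.1]{BJKM} obtained
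\begin{equation}\label{eq:BJKM}
D(P_{S_n}\|\Cpo)\le\frac1\lambda\sum_{i=1}^n\frac{p_i^3}{1-p_i},\qquad\text{when } Q_1=\cdots=Q_n.
\end{equation}
For unequal $Q_i$ their bounds are in total variation only, and contain a Stein factor that is exponential in $\lambda$ unless $xQ(x)$ is non-increasing. Improving on \cite{Bar88,Roo03}, Roos \cite{Roo17} showed that, with no assumptions,
\begin{equation}\label{eq:Roos}
\dtv(P_{S_n},\Cpo)\le7.8\,\beta_1,\qquad
\beta_1:=\sum_{i=1}^np_i^2\sum_xQ_i(x)\min\Big\{\frac{Q_i(x)}{\lambda Q(x)},1\Big\}.
\end{equation}

Both (\ref{eq:BJKM}) and (\ref{eq:Roos}) are really statements about counts. Let $P$ be the law of the vector $(N_x)$, where $N_x=\#\{i:Y_i=x\}$ for $x\geq1$; this is a \emph{generalized multinomial} distribution. Let $\Pi$ be the law of independent Poisson variables with the same means $\mu(x):=\lambda Q(x)$. Then
\begin{equation}\label{eq:DP}
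D(P_{S_n}\|\Cpo)\le D(P\|\Pi),\qquad \dtv(P_{S_n},\Cpo)\le\dtv(P,\Pi).
\end{equation}
Moreover, each right-hand side is the supremum of the left-hand side over all one-to-one relabellings of the jump sizes (Lemma~\ref{lem:label}). So the best bounds that do not depend on the labels are exactly $D(P\|\Pi)$ and $\dtv(P,\Pi)$. Roos \cite[Section 1.1]{Roo17} points out that the order of $\dtv(P,\Pi)$ is not known, there being no upper and lower bounds that differ only by an absolute factor. Here the order of both quantities is determined.

\subsection{Main results}

We discard the values $x$ with $Q(x)=0$, and write sums weighted by $\mu$ as integrals. Let $a_i(x)=p_iQ_i(x)/\mu(x)$, so that $\sum_ia_i(x)=1$ and $\int a_i\,d\mu=p_i$.

\begin{defn}
The \emph{overlap matrix} $G$ and the \emph{overlap kernel} $K$ are
\[
G_{ij}:=\int a_ia_j\,d\mu=\frac{p_ip_j}{\lambda}\sum_x\frac{Q_i(x)Q_j(x)}{Q(x)},
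\qquad K(x,y):=\sum_{i=1}^na_i(x)a_i(y).
\]
\end{defn}

The matrix $G$ is positive semidefinite, with nonnegative entries and row sums $p_i$. Hence $0\preceq G\preceq\diag(p_i)$, and its eigenvalues $\theta_1\ge\cdots\ge\theta_n$ lie in $[0,1]$. Also $0\le K\le1$ and
\[
\iint K^2\,d\mu\,d\mu=\|G\|_{\HS}^2=\sum_k\theta_k^2 .
\]
When the $Q_i$ are identical, the only nonzero eigenvalue is $\theta$. Define
\[
\omega(u):=\int_0^u\min\Big\{\frac{v}{1-v},1\Big\}\frac{dv}{1-v}
=\begin{cases}\dfrac{u}{1-u}+\log(1-u),&0\le u\le\frac12,\\[8pt]
\log\dfrac{e}{4(1-u)},&\frac12\le u\le1.\end{cases}
\]

\begin{thm}\label{thm:1}
For arbitrary $p_i$ and $Q_i$,
\[
\frac14\sum_{k=1}^n\theta_k^2\ \le\ D(P\|\Pi)\ \le\ \log\big(1+\chi^2(P\|\Pi)\big)\ \le\ \sum_{k=1}^n\omega(\theta_k).
\]
\end{thm}

Since $\omega(u)=\frac12u^2+O(u^3)$, the two ends differ asymptotically by a factor of 2 as $\theta_1\to0$. Both constants, $\frac14$ and $\frac12$, are best possible; see Section~\ref{sec:equal}. For the sum itself we obtain the following strengthening of (\ref{eq:BJKM}).

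\begin{cor}\label{cor:1}
Let $\nu_i=\sum_xQ_i(x)^2/Q(x)$, which equals $1$ when the $Q_i$ are identical. For arbitrary $p_i$ and $Q_i$,
\[
D(P_{S_n}\|\Cpo)\le\sum_{k=1}^n\omega(\theta_k)\le\sum_{k=1}^n\frac{\theta_k^2}{1-\theta_k}
\le\frac1\lambda\sum_{i=1}^n\frac{\nu_i\,p_i^3}{1-p_i}.
\]
\end{cor}

Theorem~\ref{thm:1} gives the order of $D(P\|\Pi)$ as long as $\theta_1$ stays away from 1. To cover the whole range, one must be allowed to discard summands at unit cost. For $T\subset\{1,\ldots,n\}$ let $G_T$ be the corresponding principal submatrix, and put
\[
\Psi(G_T):=-\log\det(I-G_T)-\tr G_T,\qquad
\Lambda:=\min_T\big\{n-|T|+\Psi(G_T)\big\}.
\]
[Here $\Psi(G_\emptyset)=0$, and $\Psi(G_T)=\infty$ if $I-G_T$ is singular.] The next result is the counterpart of (\ref{eq:BCG}) for arbitrary $Q_i$.

\begin{thm}\label{thm:2}
For arbitrary $p_i$ and $Q_i$,
\[
\frac{\Lambda}{16}\ \le\ D(P\|\Pi)\ \le\ \log\big(1+\chi^2(P\|\Pi)\big)\ \le\ 2\Lambda.
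\]
In particular, $D(P_{S_n}\|\Cpo)\le2\Lambda$.
\end{thm}

Total variation is governed by a different norm of the same kernel.

\begin{defn}
For a symmetric function $g(x,y)$, let
\[
[g]:=\max\Big\{\sup_{x,y}|g(x,y)|,\ \sup_x\|g(x,\cdot)\|_{L^2(\mu)},\ \|g\|_{L^2(\mu\times\mu)}\Big\},
\]
and define $\tau:=\sup\big\{\iint Kg\,d\mu\,d\mu:\ g\text{ symmetric},\ [g]\le1\big\}$.
\end{defn}

\begin{thm}\label{thm:3}
There is an absolute constant $c>0$ such that, for arbitrary $p_i$ and $Q_i$,
\[
c\min\{1,\tau\}\ \le\ \dtv(P,\Pi)\ \le\ 16\,\tau .
\]
In particular, $\dtv(P_{S_n},\Cpo)\le16\tau$.
\end{thm}

Proposition~\ref{prop:explicit} gives an explicit formula for $\tau$, up to a factor of 9. We always have $\tau\le2\beta_1$, and $\tau$ may tend to zero while $\beta_1\to\infty$ (Section~\ref{sec:num}). By (\ref{eq:taugamma}) below, the theorems also give a criterion for convergence: along any triangular array, each of $\dtv(P,\Pi)$, $D(P\|\Pi)$ and $\chi^2(P\|\Pi)$ tends to zero if and only if $\|G\|_{\HS}\to0$.

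The lower bounds concern the counts or, equivalently, the least favourable labelling of the jumps. For one particular labelling the sum may be much closer to $\Cpo$. The order of that distance is not determined here, and bounds that use the mean jump sizes, such as those in \cite{Roo03} and \cite[Theorems 1.2 and 1.4]{BJKM}, are in general not comparable with ours.

Several ingredients come from earlier work. The expansion in the convolution algebra goes back to Kerstan \cite{Ker} and Roos \cite{Roo03,Roo17}, and the use of Parseval's identity to \cite{ZH}. An overlap matrix, together with a complex Gaussian representation of $\chi^2$, was used by Han and Niles-Weed \cite{HNW} to compare permutation mixtures with i.i.d.\ samples; see also \cite{HNW2,LH}. The analog here of their bound $\prod_{k\ge2}(1-\theta_k)^{-1}$ is $1+\chi^2\le1/\det(I-G)$. Its logarithm contains the linear term $\tr G$, and the main step towards Theorem~\ref{thm:1} is to remove that term. Mixed norms like $[\,\cdot\,]$ are familiar from moment estimates for $U$-statistics \cite{GLZ}. For two \emph{product} measures, total variation was recently characterized in \cite{AKVZ}; that result does not apply here, since $P$ is not a product measure.

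Section~\ref{sec:prelim} contains notation and basic facts. Section~\ref{sec:gauss} proves a Gaussian inequality, which gives the upper bounds on relative entropy. The lower bounds are derived in Section~\ref{sec:lower} from a size-biased information. Section~\ref{sec:tv} proves Theorem~\ref{thm:3}, and Section~\ref{sec:num} compares the results with earlier bounds.

\section{Counts, compounding and quadratic norms}\label{sec:prelim}

The laws $P$ and $\Pi$ live on the countable set of finitely supported vectors $\xi=(\xi_x)$ of nonnegative integers. Write $|\xi|=\sum_x\xi_x$, and let $\ee_x$ denote the unit vectors.

\begin{lem}\label{lem:label}
For a one-to-one map $\sigma:\NN\to\NN$, let $S_n^\sigma=\sum_iB_i\sigma(X_i)$ and let $Q^\sigma$ be the image of $Q$. Then
\[
\sup_\sigma D\big(P_{S_n^\sigma}\|\mathrm{CPo}(\lambda,Q^\sigma)\big)=D(P\|\Pi),
\]
and the same holds for $\dtv$.
\end{lem}

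\begin{proof}
The two laws on the left are the images of $P$ and $\Pi$ under $\xi\mapsto\sum_x\sigma(x)\xi_x$, so data processing gives ``$\le$''. Conversely, take $\sigma(x)=m^x$ with $m>n$. The base-$m$ digits of $\sum_xm^x\xi_x$ recover $\xi$ whenever $|\xi|<m$. Reading off the digits therefore maps the first law to $P$, and the second to a law that converges to $\Pi$ in total variation as $m\to\infty$. Now use data processing and lower semicontinuity.
\end{proof}

From now on, products and exponentials of signed measures are taken in the sense of convolution, and $1$ stands for the unit mass at zero. We write $\|M\|_1=\sum_\xi|M(\xi)|$ and $\langle M,u\rangle=\sum_\xi M(\xi)u(\xi)$. Let
\[
R_i=\int a_i(x)(\delta_{\ee_x}-1)\,d\mu(x),\qquad
P_t=\prod_i(1+tR_i),\qquad \Pi_t=\exp\Big(t\sum_iR_i\Big),\qquad 0\le t\le1.
\]
Thus $P_1=P$ and $\Pi_1=\Pi$, and $P_t,\Pi_t$ arise from $P,\Pi$ by retaining each point independently with probability $t$. Since $R_i+p_i$ is a positive measure, we have pointwise
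\begin{equation}\label{eq:dom}
0\le1+tR_i\le e^{tp_i}e^{tR_i}.
\end{equation}
With $F(w):=(1+w)e^{-w}$, we also have $P_t\Pi_{1-t}=\prod_iF(tR_i)\,\Pi$.

For $s>0$ define $\|M\|_{(s)}^2=\sum_\xi M(\xi)^2/\Pi_s(\xi)$. If $M$ has total mass 1, then $\|M-\Pi_s\|_{(s)}^2=\|M\|_{(s)}^2-1$; in particular, $\|P\|_{(1)}^2=1+\chi^2(P\|\Pi)$. The Cauchy--Schwarz inequality, applied to the sum defining a convolution, gives
\begin{equation}\label{eq:submult}
\|MM'\|_{(s+s')}\le\|M\|_{(s)}\|M'\|_{(s')}.
\end{equation}
For a real positive semidefinite matrix $\Sigma$, we write $W\sim\CN(\Sigma)$ if $W=\Sigma^{1/2}Z$, where the coordinates of $Z$ are independent with density $\pi^{-1}e^{-|z|^2}$ on $\CC$.

\begin{lem}\label{lem:fock}
For real $r$, we have $\|e^{rR_i}\Pi_s\|_{(s)}^2=\exp(r^2G_{ii}/s)$. For every $T\subset\{1,\ldots,n\}$,
\[
\Big\|\prod_{i\in T}F(tR_i)\,\Pi_s\Big\|_{(s)}^2=E\prod_{i\in T}|F(W_i)|^2,\qquad W\sim\CN(t^2G/s).
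\]
\end{lem}

\begin{proof}
For $u\in\RL^n$, the measure $\exp(\sum u_iR_i)\Pi_s$ has $\Pi_s$-density
\[
f_u(\xi)=e^{-\sum_i u_ip_i}\prod_x\Big(1+s^{-1}\sum_iu_ia_i(x)\Big)^{\xi_x}.
\]
The Poisson generating function gives
\[
\langle\Pi_s,f_uf_v\rangle=\exp(u^\top Gv/s)=E\big[e^{u\cdot W'}\,\overline{e^{v\cdot W'}}\big],\qquad W'\sim\CN(G/s).
\]
This contains the first claim. For the second, apply $\prod_{i\in T}(1+t\,\partial/\partial u_i)$ at $u=-t\IND_T$, and do the same in $v$. Differentiation under the sum is allowed because $f_u$ and its derivatives are bounded by $C^{1+|\xi|}$, locally uniformly in $u$.
\end{proof}

Finally, let $\Delta_xu(\xi)=u(\xi+\ee_x)-u(\xi)$. For bounded $u$,
\begin{equation}\label{eq:second}
\langle R_i^2M,u\rangle=\iint a_i(x)a_i(y)\,\langle M,\Delta_x\Delta_yu\rangle\,d\mu(x)\,d\mu(y).
\end{equation}
We use two standard facts \cite{LP}. If $\eta\sim\Pi_s$ and $Eu(\eta)^2<\infty$, then
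\begin{align}
\Var u(\eta)&=\sum_{k\ge1}\frac{s^k}{k!}\int\big(E\,\Delta_{x_1}\cdots\Delta_{x_k}u(\eta)\big)^2\,d\mu^k,\label{eq:chaos}\\
\Var u(\eta)&\le s\int E\big[(\Delta_xu(\eta))^2\big]\,d\mu(x).\label{eq:poincare}
\end{align}

\section{A Gaussian inequality}\label{sec:gauss}

In view of Lemma~\ref{lem:fock}, the upper bounds rest on the following estimate.

\begin{prop}\label{prop:gauss}
Let $W\sim\CN(\Sigma)$, where the eigenvalues $\sigma_k$ of $\Sigma$ lie in $[0,1)$. Then
\[
\log E\prod_i|F(W_i)|^2\le\sum_k\omega(\sigma_k).
\]
\end{prop}

Note that $|F(w)|^2=e^{|w|^2}\phi(1+w)$, where $\phi(z):=|z|^2e^{1-|z|^2}\le1$. The next lemma measures what is lost by replacing $\phi$ with 1. Its proof runs the heat equation through the spectrum of the covariance, one level at a time.

\begin{lem}\label{lem:heat}
Let $W\sim\CN(\Gamma)$, where $\Gamma$ has eigenvalues $\gamma_k\ge0$. For every complex vector $z$,
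\[
\log E\prod_i\phi(z_i+W_i)\le-\sum_k\int_0^{\min\{\gamma_k,1\}}\frac{1-s}{1+s}\,ds .
\]
\end{lem}

\begin{proof}
Let $H_s$ be the orthogonal projection onto the span of the eigenvectors of $\Gamma$ with eigenvalue greater than $s$, and let $d_i=d_i(s)\in[0,1]$ be its diagonal entries. Then $\Gamma-\int_0^1H_s\,ds$ is positive semidefinite. Conditioning on an independent Gaussian component with this covariance only shifts $z$, so we may assume that $\Gamma=\int_0^1H_s\,ds$.

For $0\le s\le 1$ put $\beta=1/(1+s)$, and define $b_i(s)$ and $k_i(s)$ by
\[
b_i'=1+2d_i\beta b_i,\quad b_i(0)=0;\qquad
k_i'=-(2+d_i)\beta+(1-d_i)\beta^2b_i,\quad k_i(0)=1.
\]
Since $s(1+s)$ solves the first equation when $d_i\equiv1$, we have $0<\beta b_i\le s$ for $s>0$. Let
\[
u_s(z)=\prod_ie^{-\psi_i},\qquad \psi_i=\beta|z_i|^2-\log(|z_i|^2+b_i)-k_i .
\]
Then $u_0(z)=\prod_i\phi(z_i)$, and $u_s$ is smooth in $z$ with bounded derivatives.

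Write $\partial_i=\partial/\partial z_i$ and $\mathcal L_s=\sum_{i,j}(H_s)_{ij}\partial_i\bar\partial_j$. Because $H_s\preceq I$,
\begin{equation}\label{eq:super}
\frac{(\mathcal L_s-\partial_s)u_s}{u_s}\le\sum_i\Big(\partial_s\psi_i+|\partial_i\psi_i|^2-d_i\,\partial_i\bar\partial_i\psi_i\Big).
\end{equation}
Fix $i$, drop it from the notation, and put $v=|z|^2$ and $y=1/(v+b)$. Then
\[
\partial_s\psi=-\beta^2v-b'y-k',\qquad|\partial\psi|^2=v(\beta-y)^2,\qquad\partial\bar\partial\psi=\beta-by^2 .
\]
Using $vy=1-by$, the $i$th term in (\ref{eq:super}) equals
\[
-k'-(2+d)\beta+(1+2\beta b-b')y-(1-d)by^2=-(1-d)\,b\,(y-\beta)^2\le0 .
\]
If $W^{(s)}\sim\CN(\int_s^1H_r\,dr)$, it follows that, except at the finitely many jumps of $H_s$,
\[
\frac{d}{ds}E\,u_s(z+W^{(s)})=E\big[(\partial_s-\mathcal L_s)u_s(z+W^{(s)})\big]\ge0 .
\]
Hence $E\,u_0(z+W)\le u_1(z)$.

The inequality $\log(v+b)\le\beta(v+b)-1-\log\beta$ shows that $-\psi_i\le m_i:=k_i-1+\beta b_i-\log\beta$. Here $m_i(0)=0$, and
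\[
m_i'=k_i'+\beta b_i'-\beta^2b_i+\beta=-d_i\beta(1-\beta b_i)\le-d_i\,\frac{1-s}{1+s}.
\]
Since $\sum_id_i(s)=\#\{k:\gamma_k>s\}$, summing over $i$ and integrating over $[0,1]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Absorbing the factor $\exp(\sum|W_i|^2)$ into the Gaussian density gives
\[
E\prod_i|F(W_i)|^2=\frac{1}{\det(I-\Sigma)}\,E\prod_i\phi(1+W_i'),\qquad W'\sim\CN\big(\Sigma(I-\Sigma)^{-1}\big).
\]
With $\gamma_k=\sigma_k/(1-\sigma_k)$, Lemma~\ref{lem:heat} bounds the logarithm of this by
\[
\sum_k\Big[\log(1+\gamma_k)-\int_0^{\min\{\gamma_k,1\}}\frac{1-s}{1+s}\,ds\Big]
=\sum_k\int_0^{\gamma_k}\frac{\min\{s,1\}}{1+s}\,ds .
\]
The substitution $s=v/(1-v)$ turns the $k$th integral into $\omega(\sigma_k)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:1} and~\ref{thm:2}]
Jensen's inequality gives $D\le\log(1+\chi^2)$. For any $T$, (\ref{eq:dom}) gives $P\le e^{n-|T|}\prod_{i\in T}F(R_i)\,\Pi$. By Lemma~\ref{lem:fock} and Proposition~\ref{prop:gauss},
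\[
\log\big(1+\chi^2(P\|\Pi)\big)\le2(n-|T|)+\tr\omega(G_T).
\]
Taking $T=\{1,\ldots,n\}$ gives the bound in Theorem~\ref{thm:1}. Since $\omega'(u)\le2u/(1-u)$, we have $\tr\omega(G_T)\le2\Psi(G_T)$, which gives the bound in Theorem~\ref{thm:2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
The first inequality follows from (\ref{eq:DP}), and the second from $\omega(u)\le\frac u{1-u}+\log(1-u)\le\frac{u^2}{1-u}$. For the third we may assume that all $p_i<1$. Then $G\preceq\diag(p_i)$ implies $(I-G)^{-1}-I\preceq\diag(p_i/(1-p_i))$. Multiply by $G$, take traces, and note that $G_{ii}=\nu_ip_i^2/\lambda$.
\end{proof}

\section{Size-biased information and lower bounds}\label{sec:lower}

\subsection{An integral representation}

Let $P_t^{(i)}=\prod_{j\ne i}(1+tR_j)$ and $P_t^x=\sum_ia_i(x)P_t^{(i)}$. Splitting $\xi_x$ into the contributions of the individual summands shows that
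\begin{equation}\label{eq:palm}
(\xi_x+1)P_t(\xi+\ee_x)=t\mu(x)P_t^x(\xi).
\end{equation}
So $P_t^x$ is the reduced size-biased version of $P_t$ in the direction $x$. The mean of $\xi_y$ is $t\mu(y)$ under $P_t$, and $t\mu(y)(1-K(x,y))$ under $P_t^x$. We consider the information functional
\[
J(t):=\int D(P_t^x\|P_t)\,d\mu(x).
\]
The following is a multivariate form of the de Bruijn-type identity for thinning used by Yu \cite{Yu}.

\begin{lem}\label{lem:debruijn}
$D(P\|\Pi)=\int_0^1J(t)\,dt$.
\end{lem}

\begin{proof}
Let $f_t=P_t/\Pi_t$. By (\ref{eq:dom}) we have $f_t\le e^\lambda$, and also $\Pi_t\le e^\lambda\Pi$. So $D_t:=\langle\Pi_t,f_t\log f_t\rangle$ is continuous on $[0,1]$, with $D_0=0$. For $0<t<1$,
\[
\partial_tP_t=\int\delta_{\ee_x}P_t^x\,d\mu(x)-\int P_t^x\,d\mu(x).
\]
The first term is at most $nP_t/t$ by (\ref{eq:palm}). The second is at most $\lambda P_t/(1-t)$, because $P_t\ge(1-t)P_t^{(i)}$. Since $P_t(1+|\log f_t|)$ is bounded by a constant multiple of $\Pi$, we may differentiate $D_t$ term by term. The function $\partial_t\log\Pi_t(\xi)=|\xi|/t-\lambda$ has mean zero under $P_t$, and therefore
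\[
D_t'=\langle\partial_tP_t,\log f_t\rangle=\int\langle P_t^x,\Delta_x\log f_t\rangle\,d\mu(x).
\]
By (\ref{eq:palm}), $\Delta_x\log f_t=\log(P_t^x/P_t)$ on the support of $P_t^x$. Thus $D_t'=J(t)$.
\end{proof}

\subsection{Two test functions}

We bound $J(t)$ from below by the variational inequality
\begin{equation}\label{eq:DV}
D(P_t^x\|P_t)\ge\langle P_t^x,u\rangle-\log\langle P_t,e^u\rangle ,
\end{equation}
valid for every $P_t^x$-integrable $u$ with values in $[-\infty,0]$. The first choice of $u$ completes the proof of Theorem~\ref{thm:1}.

\begin{prop}\label{prop:low1}
We have
\[
D(P\|\Pi)\ge\frac12\iint\big[K+(1-K)\log(1-K)\big]\,d\mu\,d\mu\ge\frac14\|G\|_{\HS}^2 .
\]
\end{prop}

\begin{proof}
Take $u(\xi)=\sum_y\xi_y\log(1-K(x,y))$, with $0\log0=0$. Then
\begin{align*}
\langle P_t^x,u\rangle&=t\int(1-K(x,y))\log(1-K(x,y))\,d\mu(y),\\
\langle P_t,e^u\rangle&=\prod_i\Big(1-t\int a_i(y)K(x,y)\,d\mu(y)\Big)\le\exp\Big(-t\int K(x,y)\,d\mu(y)\Big).
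\end{align*}
Substitute in (\ref{eq:DV}) and integrate over $x$ and $t$. The second inequality holds because $v+(1-v)\log(1-v)\ge v^2/2$ on $[0,1]$.
\end{proof}

The second choice detects eigenvalues close to 1.

\begin{prop}\label{prop:low2}
If $I-G_T$ is invertible and the diagonal entries of its inverse are at most $e^2$, then $D(P\|\Pi)\ge0.19\,\Psi(G_T)$.
\end{prop}

\begin{proof}
Put $r=e^2$ and $A=(I-tG_T)^{-1}=\sum_{k\ge0}(tG_T)^k$. The entries of $A$ are nonnegative, and they are at most $r$ because $0\preceq A\preceq(I-G_T)^{-1}$. Write $a(x)=(a_i(x))_{i\in T}$, and define
\[
v_x(y)=a(x)^\top Aa(y)\in[0,r],\qquad \ell_x(\xi)=\sum_yv_x(y)\xi_y,\qquad \kappa(t)=t\tr(AG_T^2).
\]
Since $K(x,y)\ge a(x)^\top a(y)$,
\begin{equation}\label{eq:gain}
\int\langle P_t-P_t^x,\ell_x\rangle\,d\mu(x)=t\iint v_x(y)K(x,y)\,d\mu\,d\mu\ge\kappa(t).
\end{equation}
Under $P_t$, the variable $\ell_x$ is a sum of $n$ independent variables with values in $[0,r]$. With $\alpha=Aa(x)$, its variance is
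\[
V(x)=t\int v_x^2\,d\mu-t^2\sum_{j=1}^n\Big(\int a_jv_x\,d\mu\Big)^2
\le t\,\alpha^\top(G_T-tG_T^2)\,\alpha=t\,a(x)^\top AG_T\,a(x).
\]
Hence $\int V\,d\mu\le\kappa(t)$. For $\epsilon>0$, Bennett's bound on the moment generating function gives
\[
\log\langle P_t,e^{-\epsilon\ell_x}\rangle\le-\epsilon\langle P_t,\ell_x\rangle+\frac{e^{\epsilon r}-1-\epsilon r}{r^2}\,V(x).
\]
Apply (\ref{eq:DV}) with $u=-\epsilon\ell_x$ and $\epsilon=r^{-1}\log(1+r)$. Together with (\ref{eq:gain}), this yields
\[
J(t)\ge\frac{(1+r)\log(1+r)-r}{r^2}\,\kappa(t)\ge0.19\,\kappa(t).
\]
Finally, $\int_0^1\kappa(t)\,dt=\sum_{k\ge2}\tr(G_T^k)/k=\Psi(G_T)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:2}]
Let $T$ attain the minimum defining $\Lambda$, and put $L=I-G$, $S=T^c$ and $m=|S|$. Then $\Psi(G_T)\le n$, so $L_T$ is invertible. For $i\in T$, Cramer's rule and the minimality of $T$ give
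\[
\log(L_T^{-1})_{ii}-G_{ii}=\Psi(G_T)-\Psi(G_{T\setminus\{i\}})\le1 .
\]
Thus $(L_T^{-1})_{ii}\le e^2$, and Proposition~\ref{prop:low2} shows that $\Psi(G_T)\le5.3\,D(P\|\Pi)$.

To bound $m$, consider the Schur complement $L^*=L_S-L_{ST}L_T^{-1}L_{TS}\succeq0$. For $j\in S$ we have $L^*_{jj}=\det L_{T\cup\{j\}}/\det L_T$, so minimality gives
\[
-\log L^*_{jj}-G_{jj}=\Psi(G_{T\cup\{j\}})-\Psi(G_T)\ge1 .
\]
Hence $\tr L^*\le m/e$. A vector $v\in\RL^S$ extends to $\hat v=(v,-L_T^{-1}L_{TS}v)$, for which $\hat v^\top L\hat v=v^\top L^*v$ and $|\hat v|\ge|v|$. By the min-max principle, $1-\theta_k$ is at most the $k$th smallest eigenvalue of $L^*$, for $k\le m$. Therefore $\sum_{k\le m}\theta_k\ge(1-e^{-1})m$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:low1},
\[
m\le(1-e^{-1})^{-2}\|G\|_{\HS}^2\le10.1\,D(P\|\Pi).
\]
Adding the two estimates gives $\Lambda\le16\,D(P\|\Pi)$.
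\end{proof}

\section{The overlap kernel determines total variation}\label{sec:tv}

In this section $\gamma=\|G\|_{\HS}$. Since $K\le1$ and $\int K(x,y)\,d\mu(y)=\sum_ia_i(x)p_i\le1$, we have $[K]\le\max\{1,\gamma\}$. Testing with $g=K/\max\{1,\gamma\}$, and using the Cauchy--Schwarz inequality in the other direction, we find that
\begin{equation}\label{eq:taugamma}
\min\{\gamma,\gamma^2\}\le\tau\le\gamma .
\end{equation}
We will show that the first correction term $M_*:=\sum_iR_i^2\,\Pi$ has norm of order $\tau$, and that the remainder is controlled by $\tau$ as well.

\subsection{The first correction term}

The next lemma allows the sum over $i$ to stay inside the norm, even when each term carries a different factor. This is the source of the gain over (\ref{eq:Roos}).

\begin{lem}\label{lem:smooth}
If $\|M_i\|_{(1/2)}\le A$ for all $i$, then $\big\|\sum_iR_i^2\,\Pi_{1/2}M_i\big\|_1\le4A\tau$.
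\end{lem}

\begin{proof}
Let $|u|\le1$ and $\eta\sim\Pi_{1/2}$, and put $g_\zeta(x,y)=E\,\Delta_x\Delta_yu(\eta+\zeta)$. Clearly $|g_\zeta|\le4$. The term $k=1$ of (\ref{eq:chaos}), applied to $\Delta_xu(\cdot+\zeta)$, gives $\int g_\zeta(x,y)^2d\mu(y)\le8$. The term $k=2$, applied to $u(\cdot+\zeta)$, gives $\iint g_\zeta^2\,d\mu\,d\mu\le8$. Consequently the symmetric function
\[
g:=\Big(\sum_\zeta\Pi_{1/2}(\zeta)\,g_\zeta^2\Big)^{1/2}
\]
satisfies $[g]\le4$. By the Cauchy--Schwarz inequality, for every $i$,
\[
|\langle\Pi_{1/2}M_i,\Delta_x\Delta_yu\rangle|=\Big|\sum_\zeta M_i(\zeta)g_\zeta(x,y)\Big|\le A\,g(x,y).
\]
Now (\ref{eq:second}) shows that $|\langle\sum_iR_i^2\Pi_{1/2}M_i,u\rangle|\le A\iint Kg\,d\mu\,d\mu\le4A\tau$.
\end{proof}

\begin{prop}\label{prop:first}
$2^{-8}\tau\le\|M_*\|_1\le4\tau$.
\end{prop}

\begin{proof}
The upper bound is Lemma~\ref{lem:smooth} with $M_i=\Pi_{1/2}$. For the lower bound we use a truncation argument of the kind found in dual proofs of Khintchine inequalities \cite{HM}. Fix a symmetric $g$ with $[g]\le1$, and define
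\begin{align*}
I_x(\xi)&=\sum_yg(x,y)\xi_y-\int g(x,y)\,d\mu(y),\\
Z(\xi)&=\sum_{x,y}g(x,y)\,\xi_x(\xi_y-\IND_{\{x=y\}})-2\sum_x\xi_x\int g(x,y)\,d\mu(y)+\iint g\,d\mu\,d\mu .
\end{align*}
Then $\Delta_xZ=2I_x$ and $\Delta_x\Delta_yZ=2g(x,y)$. Expectations and $L^p$ norms below refer to $\eta\sim\Pi$. All moments of $Z$ are finite, $EZ=0$, and $EZ^2\le2$ by (\ref{eq:chaos}).

Let $\rho(x)=\int g(x,y)^2d\mu(y)$, so that $\rho\le1$ and $\int\rho\,d\mu\le1$. The Poisson cumulant formula and the Cauchy--Schwarz inequality give
\[
E[I_x^2I_y^2]\le3\rho(x)\rho(y)+\int g(x,z)^2g(y,z)^2\,d\mu(z).
\]
Hence $EI_x^4\le4\rho(x)$ and $E(\int I_x^2\,d\mu(x))^2\le4$. Since $\Delta_x(Z^2)=4I_x(Z+I_x)$, applying (\ref{eq:poincare}) to $Z^2$ yields
\[
EZ^4\le4+32\,E\Big[Z^2\int I_x^2\,d\mu(x)\Big]+32\int EI_x^4\,d\mu(x)\le132+64\,(EZ^4)^{1/2}.
\]
So $(EZ^4)^{1/2}\le66$. It follows that $Z(\eta)$, $Z(\eta+\ee_x)$ and $Z(\eta+\ee_x+\ee_y)$ all have $L^4$ norm at most $\sqrt{66}+4\sqrt2+2<16$.

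Let $u=\max\{-256,\min\{Z,256\}\}$ and $w=Z-u$, so that $|w|\le Z^2/1024$. Then $w(\eta)$, $w(\eta+\ee_x)$ and $w(\eta+\ee_x+\ee_y)$ have $L^2$ norm at most $1/4$. The function $\tilde g(x,y)=E\,\Delta_x\Delta_yw(\eta)$ is therefore bounded by 1. Applying (\ref{eq:chaos}) to $\Delta_xw$ and to $w$ bounds its other two norms by $1/2$, so $[\tilde g]\le1$. By (\ref{eq:second}),
\[
256\,\|M_*\|_1\ge\langle M_*,u\rangle=\iint K(2g-\tilde g)\,d\mu\,d\mu\ge2\iint Kg\,d\mu\,d\mu-\tau .
\]
Taking the supremum over $g$ completes the proof.
\end{proof}

\subsection{The remainder}

\begin{prop}\label{prop:rem}
If $0<t\le1$ and $\delta:=t^2\gamma\le1/16$, then
\[
\Big\|P_t\Pi_{1-t}-\Pi+\frac{t^2}2M_*\Big\|_1\le8t^2\sqrt\delta\,\tau .
\]
\end{prop}

\begin{proof}
We have $F(w)-1=-w^2\int_0^1re^{-rw}dr$. Telescoping the product $\prod_iF(tR_i)$ gives
\[
P_t\Pi_{1-t}-\Pi=-t^2\sum_iR_i^2\,\Pi_{1/2}\,U_iV_i,
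\]
where
\[
U_i=\int_0^1re^{-rtR_i}\,dr\ \Pi_{1/4},\qquad V_i=\prod_{j<i}F(tR_j)\,\Pi_{1/4}.
\]
Since $t^2G_{ii}\le\delta$, Lemma~\ref{lem:fock} gives
\[
\|U_i-\tfrac12\Pi_{1/4}\|_{(1/4)}\le\tfrac12(e^{4\delta}-1)^{1/2}\le\tfrac12\sqrt{5\delta}.
\]
Every principal submatrix of $4t^2G$ has Hilbert--Schmidt norm at most $4\delta\le1/4$, and $\omega(u)\le u^2$ on $[0,1/4]$. So Lemma~\ref{lem:fock} and Proposition~\ref{prop:gauss} give
\[
\|V_i\|_{(1/4)}^2\le e^{16\delta^2}\le1+17\delta^2 .
\]
As $V_i$ has total mass 1, it follows that $\|V_i-\Pi_{1/4}\|_{(1/4)}\le\sqrt{17}\,\delta$. By (\ref{eq:submult}),
\[
\|U_iV_i-\tfrac12\Pi_{1/2}\|_{(1/2)}\le\tfrac12\sqrt{5\delta(1+17\delta^2)}+\tfrac12\sqrt{17}\,\delta\le2\sqrt\delta .
\]
Apply Lemma~\ref{lem:smooth} with $M_i=U_iV_i-\frac12\Pi_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $\gamma\le1/16$, Propositions~\ref{prop:first} and~\ref{prop:rem} with $t=1$ give $\dtv(P,\Pi)\le2\tau$. If $1/16<\gamma\le1/2$, Theorem~\ref{thm:1} gives $D(P\|\Pi)\le2\gamma^2$. Pinsker's inequality and (\ref{eq:taugamma}) then show that $\dtv(P,\Pi)\le\gamma\le16\gamma^2\le16\tau$. If $\gamma>1/2$, then $\tau\ge1/4$ and the upper bound is trivial.

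For the lower bound, retain each point with probability $t$ and add an independent sample from $\Pi_{1-t}$. This operation maps $P$ to $P_t\Pi_{1-t}$ and preserves $\Pi$. Choose $t^2=2^{-26}/\max\{1,\gamma\}$, so that $8\sqrt\delta\le2^{-10}$. By data processing and the same two propositions,
\[
2\,\dtv(P,\Pi)\ge\|P_t\Pi_{1-t}-\Pi\|_1\ge t^2\tau\,(2^{-9}-2^{-10})=\frac{2^{-36}\,\tau}{\max\{1,\gamma\}}.
\]
By (\ref{eq:taugamma}), $\tau/\max\{1,\gamma\}=\min\{1,\tau\}$. So the theorem holds with $c=2^{-37}$.
\end{proof}

No attempt has been made to optimize $c$. When the distance is small, the same two propositions identify it asymptotically: uniformly over all systems with $\gamma\le1/16$,
\[
\dtv(P,\Pi)=\tfrac14\|M_*\|_1\big(1+O(\sqrt\gamma)\big).
\]

\subsection{An explicit formula}

The supremum defining $\tau$ can be replaced by a threshold for each row of $K$ and one global threshold. With $0/0=0$, let
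\begin{align*}
h(x)&=\inf\Big\{s>0:\int\min\{1,K(x,y)/s\}^2\,d\mu(y)\le1\Big\},\\
g_s(x,y)&=\frac{K(x,y)}{\max\{K(x,y),h(x),h(y),s\}},\qquad
s_*=\inf\Big\{s>0:\iint g_s^2\,d\mu\,d\mu\le1\Big\}.
\end{align*}

\begin{prop}\label{prop:explicit}
Let $g_*=g_{s_*}$ and $\tau_*=\iint Kg_*\,d\mu\,d\mu$. Then $\tau_*\le\tau\le9\tau_*$.
\end{prop}

\begin{proof}
Monotone convergence gives $[g_*]\le1$, so $\tau_*\le\tau$. By continuity, the integral defining $h(x)$ equals 1 at $s=h(x)$ if $h(x)>0$, and similarly for $s_*$. Since $K\ge s_*g_*$, this implies $s_*\le\tau_*$.

Let $s_0=\inf\{s\ge s_*:\mu(h>s)\le\frac12\}$ and $H=\{h>s_0\}$, so that $\mu(H)\le\frac12$. Suppose that $h(x)\ge s_0$ and $h(x)>0$. Then $g_*(x,y)=\min\{1,K(x,y)/h(x)\}$ for $y\notin H$, and hence
\[
\int K(x,y)g_*(x,y)\,d\mu(y)\ge h(x)\int_{H^c}g_*(x,y)^2\,d\mu(y)\ge h(x)\big(1-\mu(H)\big)\ge\frac{h(x)}2 .
\]
Therefore $\int_{\{h\ge s_0\}}h\,d\mu\le2\tau_*$. Either $s_0=s_*$ or $\mu(h\ge s_0)\ge\frac12$, and in both cases $s_0\le4\tau_*$. Finally, we have pointwise
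\[
K\le K\,\IND_{\{g_*=1\}}+\big(h(x)\IND_H(x)+h(y)\IND_H(y)+s_0\big)g_* .
\]
For $[g]\le1$, the Cauchy--Schwarz inequality now gives $\iint K|g|\,d\mu\,d\mu\le\tau_*+2\int_Hh\,d\mu+s_0\le9\tau_*$.
\end{proof}

\section{Comparison with existing bounds}\label{sec:num}

\subsection{Broad comparisons}

Up to a constant, Roos' bound (\ref{eq:Roos}) is what results from estimating the $n$ terms of $K$ separately. To see this, write $a_i=a_i'+a_i''$ with $a_i'=a_i\IND_{\{a_i>p_i\}}$. For $[g]\le1$,
\[
\iint a_i(x)a_i(y)g(x,y)\,d\mu\,d\mu\le\big(\|a_i'\|_{L^1(\mu)}+\|a_i''\|_{L^2(\mu)}\big)^2\le2\int a_i\min\{a_i,p_i\}\,d\mu,
\]
because $\|a_i'\|_{L^1(\mu)}\le p_i$. Summing over $i$ gives $\tau\le2\beta_1$. Theorem~\ref{thm:3} is thus never of worse order than (\ref{eq:Roos}), although the constants in \cite{Roo17} can be better when the orders agree.

\subsection{Example. Equal jump distributions}\label{sec:equal}

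If the $Q_i$ are identical, then $K\equiv\theta/\lambda$ and $\tau=\min\{1,\lambda^{-1}\}\sum p_i^2$. So Theorem~\ref{thm:3} recovers the order found in \cite{BH}, and the lower bound of Theorem~\ref{thm:1} reduces to that of \cite{HJK}. Its constant $\frac14$ is asymptotically attained by binomial laws \cite{HR}.

Corollary~\ref{cor:1} reads $D(P_{S_n}\|\Cpo)\le\omega(\theta)$. This is never larger than (\ref{eq:BJKM}), and its leading constant $\frac12$ compares with $2(\sqrt e-1)^2\approx0.84$ in (\ref{eq:ZH}). If $p_1=\frac12$ and the other $p_i$ are negligibly small, then for large $\lambda$ it is about $1/(32\lambda^2)$, while (\ref{eq:BJKM}) is about $1/(4\lambda)$.

For $n=1$ we have $\theta=p$, and
\[
D(P\|\Pi)=\tfrac12p^2+O(p^3),\qquad
\log(1+\chi^2)=p+\log(1-p+p^2)=\tfrac12p^2+\tfrac23p^3+O(p^4).
\]
Since $\omega(p)=\frac12p^2+\frac23p^3+O(p^4)$, the upper bound of Theorem~\ref{thm:1} is sharp to second order for $D$, and to third order for $\chi^2$.

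\subsection{Example. Sliding windows}

Let $p_i=p\le\frac12$ with $np\ge1$. Let $Q_i$ be uniform on the $w\le n/2$ cyclically consecutive elements of $\{1,\ldots,n\}$ that start at $i$. Then $\mu(x)=p$ and $K(x,y)=(w-d(x,y))_+/w^2$, where $d$ is the cyclic distance. Hence $\iint K\,d\mu\,d\mu=np^2$ and $\|G\|_{\HS}^2\asymp np^2/w$. These two quantities bound $\tau$ and $\tau^2$ from above, and the test function $g=\min\{1,(2np^2w)^{-1/2}\}\IND_{\{d<w\}}$ gives a matching lower bound. Theorems~\ref{thm:1} and~\ref{thm:3} therefore yield
\[
D(P\|\Pi)\asymp\frac{np^2}{w},\qquad \dtv(P,\Pi)\asymp\min\Big\{1,\ np^2,\ p\sqrt{n/w}\Big\},
\]
whereas $\beta_1=np\min\{p,1/w\}$. For $p=n^{-1/3}$ and $w=\lfloor\sqrt n\rfloor$, the bound (\ref{eq:Roos}) grows like $n^{1/6}$. The present results show that, however the jumps are labelled,
\[
D(P_{S_n}\|\Cpo)=O(n^{-1/6}),\qquad\dtv(P_{S_n},\Cpo)=O(n^{-1/12}),
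\]
and that both rates are attained for some labelling.

\end{document}
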